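\documentclass{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\p}{\partial}
\begin{document}

\title{Global bifurcation and the uniqueness threshold\\ of a strongly nonlinear atmospheric vorticity equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the inviscid vorticity equation with Ekman friction $\kappa$ and zonal forcing on a torus of aspect ratio $a$. Local bifurcation from the zonal flow was known for $1/\sqrt2\le a<1$. For every $0<a<1$, which is the optimal range, we find all bifurcation points and prove that non-zonal steady states exist for every $\kappa$ below the largest one. We then show that the largest bifurcation point is not, in general, the threshold of uniqueness. As $a\to1$ it is $O(1-a^2)$, whereas uniqueness is lost at $\kappa\sim\Lambda\sqrt{1-a^2}$, with the explicit constant $\Lambda=0.2155\ldots$. The loss is caused by vortex dipoles of order-one amplitude that lie off the bifurcating branch.

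\medskip
\noindent\textbf{Keywords:} atmospheric vorticity equation, global bifurcation, multiple equilibria, Lagrangian formulation

\medskip
\noindent\textbf{Mathematics Subject Classification:} 35B32, 35Q35, 76B03, 86A10
\end{abstract}
\maketitle

\section{Introduction}

Charney and DeVore \cite{CD} proposed that atmospheric blocking reflects the coexistence of several equilibria under one forcing. Without topography and rotation, their model reads
\begin{equation}\label{eq}
\p_t\Delta\psi+\nabla^\perp\psi\cdot\nabla\Delta\psi=-\kappa\Delta(\psi-\psi^*),\qquad \psi^*=\cos y .
\end{equation}
Here $\kappa>0$, $\nabla^\perp=(-\p_y,\p_x)$, and the stream function $\psi$ has zero mean on the torus $\Omega_a=(\mathbb R/\frac{2\pi}a\mathbb Z)\times(\mathbb R/2\pi\mathbb Z)$.

By a \emph{steady state} we mean a time-independent distributional solution with $\Delta\psi\in L^\infty$. It is \emph{nontrivial} if $\psi\ne\psi^*$, and \emph{regular} if $\Delta\psi\in C^1$. Lemma~\ref{reg} shows that every steady state lies in $C^{2+\alpha}$ for some $\alpha>0$. Its velocity is therefore a classical solution of the damped Euler equations.

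Existence of steady states for equations of this type, and uniqueness of small ones, go back to Wolansky \cite{W} and Barcilon, Constantin and Titi \cite{BCT}. The closest result to ours is due to Chen \cite{C}. He proved that for $1/\sqrt2\le a<1$ regular steady states bifurcate locally from $\psi^*$ at a critical value $\kappa_a$; see also \cite{C2} for the dissipative quasi-geostrophic equation. Tsang and Young \cite{TY} obtained a nonlinear stability criterion for the zonal flow with drag, which leaves a gap above the linear threshold. The viscous problem was studied by Meshalkin and Sinai \cite{MS} and Iudovich \cite{I}, and with friction by Matsuda \cite{M}. For that problem Okamoto and Sh\=oji \cite{OS} found turning points numerically. Competition between jets and dipoles on nearly square tori was observed under random forcing by Bouchet and Simonnet \cite{BS}.

For $0<k<1$, let $\kappa_k$ be the unique positive root of
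\begin{equation}\label{cf}
\frac{k}{1-k^2}=\cfrac1{\kappa^2d_1+\cfrac1{d_2+\cfrac1{\kappa^2d_3+\cdots}}},\qquad
d_n=\frac{2(k^2+n^2)}{k(k^2+n^2-1)} .
\end{equation}
For $k=a$ this is the critical value of \cite{C}. Put
\[
\mathcal K_a=\{a,2a,3a,\dots\}\cap(0,1),\qquad \kappa_a^*=\max_{k\in\mathcal K_a}\kappa_k .
\]

\begin{Theorem}\label{T1}
If $a\ge1$, then $\psi^*$ is the only steady state. Let $0<a<1$.
\begin{itemize}
\item[(i)] The point $(\psi^*,\kappa)$ is a bifurcation point if and only if $\kappa=\kappa_k$ for some $k\in\mathcal K_a$. A continuum $\mathcal C_k$ of steady states branches off each such point, and its members near that point are regular.
\item[(ii)] If $k\ge1/3$, then $\mathcal C_k$ contains a nontrivial steady state for every $\kappa\in(0,\kappa_k)$. The maximum $\kappa_a^*$ is attained at such a $k$. Hence a nontrivial steady state exists for every $0<\kappa<\kappa_a^*$.
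\end{itemize}
\end{Theorem}

It is natural to expect that $\psi^*$ is the only steady state when $\kappa>\kappa_a^*$. This is false. We shall see that $\kappa_a^*<(1-a^2)/a$ for $a\ge1/2$, while the true threshold is of larger order as $a\to1$. Define
\[
\Lambda=\frac14\Big(\sum_{n=1}^\infty\frac1{2n^2-1}\Big)^{-1/2}
=\Big(8-4\sqrt2\,\pi\cot\frac\pi{\sqrt2}\Big)^{-1/2}=0.2155\ldots
\]

\begin{Theorem}\label{T2}
For every $\varepsilon>0$ there is $a_\varepsilon<1$ such that the following holds for $a_\varepsilon<a<1$.
\begin{itemize}
\item[(i)] If $\kappa\ge(\Lambda+\varepsilon)\sqrt{1-a^2}$, then $\psi^*$ is the only steady state.
\item[(ii)] If $0<\kappa\le(\Lambda-\varepsilon)\sqrt{1-a^2}$, then at least two nontrivial steady states lie within $C^1$ distance $\varepsilon$ of the dipole $\frac12(\cos ax+\cos y)$. They are not translates of each other, and they do not belong to $\mathcal C_a$.
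\end{itemize}
\end{Theorem}

Thus large vortices coexist with a locally unique zonal flow over a range of $\kappa$ much longer than the bifurcation range. The reason is that, for $a=1$, the difference between the dipole and $\psi^*$ has zero average on every closed streamline of the dipole. The main difficulty is to make this cancellation survive near the hyperbolic stagnation points.

The number $a_\varepsilon$ comes from compactness and is not explicit. We do not determine the uniqueness threshold for a fixed $a<1$, and we do not claim that $\Delta\psi\in C^1$ away from the bifurcation points.

Throughout, $\ip fh$ is the average of $fh$ over the torus and $\|\cdot\|$ is the associated norm. Section 2 contains the Lagrangian formulation and Section 3 the spectral analysis. Theorem~\ref{T1} is proved in Section 4, and the two parts of Theorem~\ref{T2} in Sections 5 and 6.

\section{Lagrangian formulation and a priori estimates}

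Let $\Delta\psi\in L^\infty$. The velocity $u=\nabla^\perp\psi$ is log-Lipschitz and lies in $W^{1,p}$ for all $p<\infty$. Its flow $\Phi_t$ preserves area and preserves $\psi$. Following \cite{W,C}, put
\[
D_\psi f=\{\psi,f\}=\psi_xf_y-\psi_yf_x,\qquad
Rf=R_{\psi,\kappa}f=\kappa\int_0^\infty e^{-\kappa t}f\circ\Phi_{-t}\,dt .
\]
The operator $R$ is a contraction on $L^2$ and on $L^\infty$, and $R^*=R_{-\psi,\kappa}$. For such velocities, $L^2$ solutions of the transport equation are unique and renormalized \cite{DL}. Hence $h=Rf$ is the only $L^2$ solution of $D_\psi h=\kappa(f-h)$, and $D_\psi(h^2)=2\kappa h(f-h)$. In particular, for every smooth $G$,
\begin{equation}\label{id}
\|Rf\|^2=\ip{Rf}f,\qquad \ip{Rf}{G(\psi)}=\ip f{G(\psi)} .
\end{equation}
For Lipschitz $f$ we also have $RD_\psi f=\kappa(f-Rf)$.

Suppose that $\psi_n\to\psi$ in $C^1$, that $\Delta\psi_n$ is uniformly bounded, and that $\kappa_n\to\kappa>0$. By the Arzel\`a--Ascoli theorem and uniqueness of trajectories, the flows converge uniformly on bounded time intervals. Therefore
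\begin{equation}\label{cont}
R_{\psi_n,\kappa_n}f\to R_{\psi,\kappa}f\ \text{ in }C^0,\quad\text{uniformly for $f$ in compact subsets of }C^0 .
\end{equation}

Write $\phi=\psi-\psi^*$ and $q=\Delta\psi+\psi=\Delta\phi+\phi$. Since $R\psi=\psi$, the steady equation is equivalent to each of
\begin{equation}\label{lag}
\Delta\psi=-R\cos y,\qquad q=R\phi,\qquad D_\psi q=\kappa(\phi-q).
\end{equation}
In particular every steady state satisfies $|\Delta\psi|\le1$.

For a multiple $k$ of $a$, let $X_k$ be the space of continuous functions with
\[
f(-x,-y)=f(x,y),\qquad f(x+\pi/k,\pi-y)=-f(x,y).
\]
It contains $\cos y$. It is preserved by $\Delta^{-1}$, and by $R_{\psi,\kappa}$ when $\psi\in X_k$.

\begin{Lemma}\label{bound}
If a nontrivial steady state exists, then $a<1$ and $\kappa\le\sqrt{1-a^2}/a$.
\end{Lemma}

\begin{proof}
Pairing $\kappa\Delta\phi+D_\psi q=0$ with $\phi$ gives $\kappa\|\nabla\phi\|^2=-\ip q{\phi_x\sin y}$. Hence $\kappa\|\nabla\phi\|\le\|q\|$. By \eqref{id},
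\[
\|q\|^2=\ip q\phi=\|\phi\|^2-\|\nabla\phi\|^2\le\max(a^{-2}-1,0)\,\|\nabla\phi\|^2 .\qedhere
\]
\end{proof}

\begin{Lemma}\label{reg}
Fix $a$ and $\bar\kappa>0$. There is $\alpha>0$ such that the steady states with $\kappa\ge\bar\kappa$ are bounded in $C^{2+\alpha}$. Those for which $\|\Delta\phi\|_\infty$ is small enough are regular.
\end{Lemma}

\begin{proof}
Let $\omega=\Delta\psi$. For points $z,z'$ put $L=\log(C_0/|z-z'|)$, with $C_0$ so large that $L\ge1$. Let $L(t)$ be the same quantity for $\Phi_tz,\Phi_tz'$. If $L(t)\ge L_1$ for $|t|\le T$, then \eqref{lag} gives
\begin{equation}\label{mod}
|\omega(z)-\omega(z')|\le C_0e^{-L_1}+2e^{-\bar\kappa T}.
\end{equation}
Moreover, if $\omega$ has the increasing modulus of continuity $\sigma$, the Biot--Savart law gives
\[
|u(z)-u(z')|\le Cd\Big(1+\int_d^{C_0}\frac{\sigma(s)}s\,ds\Big),\qquad d=|z-z'| .
\]
We apply \eqref{mod} three times.

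First, $|\dot L|\le CL$, so we may take $L_1=L^{1/2}$ and $T=c\log L$. This gives the modulus $CL^{-\beta}$ for some $\beta\in(0,1)$. Consequently $|\dot L|\le CL^{1-\beta}$, and we may take $L_1=L/2$ and $T=cL^\beta$. The resulting modulus $Ce^{-cL^\beta}$ satisfies the Dini condition, so $u$ is Lipschitz. Finally $L_1=L/2$ and $T=cL$ give a H\"older bound for $\omega$. The Schauder estimate proves the first claim.

By interpolation, $\|\nabla^2\phi\|_\infty\le\epsilon$ once $\|\Delta\phi\|_\infty$ is small. The only nonzero entry of $\nabla\nabla^\perp\psi^*$ is $\p_y(\sin y)$. So for the vector norm $(\epsilon v_1^2+v_2^2)^{1/2}$, the matrix $\nabla u$ has norm at most $C\sqrt\epsilon$. Thus $|\nabla\Phi_t|\le C_\epsilon e^{C\sqrt\epsilon|t|}$. If $C\sqrt\epsilon<\bar\kappa$, we can differentiate $R\cos y$ under the integral, as in \cite{C}.
\end{proof}

\section{Linear spectral analysis}

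Let $D=D_{\psi^*}=\sin y\,\p_x$. The linearized steady equation is
\begin{equation}\label{lin}
\kappa\Delta\phi+Dq=0,\qquad q=\Delta\phi+\phi\in L^2 .
\end{equation}
The continued fraction method below comes from \cite{MS,I,C}. The restriction $a\ge1/\sqrt2$ in \cite{C} arises in a proof of algebraic simplicity. We replace that property by the transversality condition (ii), which holds for every wave number.

\begin{Theorem}\label{spec}
\begin{itemize}
\item[(i)] Equation \eqref{lin} has a solution $e^{ikx}f(y)$ with $k\ge0$ and $\Delta\phi\ne0$ if and only if $0<k<1$ and $\kappa=\kappa_k$. In that case $f$ is smooth and unique up to a factor, and its mean is nonzero. If this mean is normalized to be real, then $\phi=\operatorname{Re}(e^{ikx}f)$ belongs to $X_k$.
\item[(ii)] For this $\phi$, the equation $\kappa_k\Delta h+D(\Delta+1)h=\Delta\phi$ has no solution $h\in H^2$.
\item[(iii)] One has $\kappa_k<(1-k^2)/k$. If $k\le1/3$, then $\kappa_{2k}>\kappa_k$.
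\end{itemize}
\end{Theorem}

\begin{proof}
(i) The case $k=0$ is immediate. For $k>0$, pair \eqref{lin} with $\bar q$ and take real parts. In terms of the Fourier coefficients of $f$,
\begin{equation}\label{orth}
\sum_n(k^2+n^2)(k^2+n^2-1)|f_n|^2=0 .
\end{equation}
If $k\ge1$, this gives $q=0$ and then $\Delta\phi=0$. Let $0<k<1$ and $q_n=(1-k^2-n^2)f_n$. Then \eqref{lin} reads
\[
\kappa d_nq_n=q_{n+1}-q_{n-1},\qquad n\in\mathbb Z,
\]
where $d_1>d_2>\dots>2/k$.

By the Lax--Milgram lemma, the half-line problem
\[
\kappa d_nc_n=c_{n-1}-c_{n+1}\quad(n\ge1),\qquad c_0=1,
\]
has a unique $\ell^2$ solution. The identity $c_{N-1}c_N=\kappa\sum_{n\ge N}d_nc_n^2$ shows that all $c_n$ are positive. The ratios $r_n=c_n/c_{n-1}$ satisfy $r_n=1/(\kappa d_n+r_{n+1})$, so they are bounded above and away from zero. Since $r_nr_{n+1}=1-\kappa d_nr_n$, the $c_n$ decay exponentially.

Necessarily $q_{-n}=q_0c_n$ and $q_n=(-1)^nq_0c_n$ for $n\ge0$. The remaining equation, for $n=0$, becomes
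\begin{equation}\label{r1}
r_1=\frac{\kappa k}{1-k^2},
\end{equation}
which is \eqref{cf}. The right side of \eqref{cf} is continuous and strictly decreasing in $\kappa$, and it tends to $0$ at infinity. It tends to $\infty$ as $\kappa\to0$, because it exceeds its even convergents, whose values at $\kappa=0$ are $d_2+d_4+\dots+d_{2j}$. So the root is unique. The relation $f_{-n}=(-1)^nf_n$, with real $f_n$, gives $\phi\in X_k$.

(ii) Let $\tilde q(x,y)=q(-x,y)$. Reflecting \eqref{lin} and applying $\Delta+1$ gives $\kappa_k\Delta\tilde q-(\Delta+1)D\tilde q=0$. A solution $h$ would therefore force $\ip{\Delta\phi}{\tilde q}=0$. However, \eqref{orth} says that $\sum d_nq_n^2=0$, so
\[
\ip{\Delta\phi}{\tilde q}=\frac k4\sum_n(-1)^nd_nq_n^2=-\frac k2\sum_{n\text{ odd}}d_nq_n^2<0 .
\]

(iii) If $r_n\ge1$, then
\[
r_{n+2}=\frac{r_n}{1-\kappa d_nr_n}-\kappa d_{n+1}\ge r_n+(\kappa d_n)^2\ge r_n+\frac{4\kappa^2}{k^2}.
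\]
As the ratios are bounded, $r_1<1$. Now \eqref{r1} gives the first claim. The first two convergents of \eqref{cf}, together with $1/d_2<k/2$, give
\[
\frac{k^2(2-3k^2)}{4(1+k^2)}<\kappa_k^2<\frac{k^2(1-k^2)}{2(1+k^2)} .
\]
The lower bound at $2k$ exceeds the upper bound at $k$ when $23k^2+20k^4<3$. This holds for $k\le1/3$.
\end{proof}

\section{Bifurcation analysis}

We use the theorem of Rabinowitz in its index form \cite{R,K}.

\begin{Theorem}\label{rab}
Let $X$ be a Banach space. Let $\mathcal F:X\times(0,\infty)\to X$ be continuous, compact on bounded sets on which $\kappa$ stays away from $0$, and such that $\mathcal F(0,\kappa)=0$. Suppose that $I-\p_w\mathcal F(0,\kappa)$ is continuous in $\kappa$, is invertible for $\kappa\neq\kappa_0$ near $\kappa_0$, and has different Leray--Schauder indices on the two sides of $\kappa_0$. Then $(0,\kappa_0)$ lies in the closure of the set of nonzero solutions of $w=\mathcal F(w,\kappa)$. Its component in that closure is either noncompact or contains a point $(0,\kappa)$ with $\kappa\ne\kappa_0$.
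\end{Theorem}

\begin{proof}[Proof of Theorem \ref{T1}]
The case $a\ge1$ is Lemma~\ref{bound}. Let $a<1$. For continuous $w$ of zero mean put $\psi=\psi^*+\Delta^{-1}w$. By \eqref{lag}, steady states are the fixed points of
\[
\mathcal F(w,\kappa)=\cos y-R_{\psi,\kappa}\cos y=L_{\kappa,w}w,\qquad
L_{\kappa,w}=-\kappa^{-1}R_{\psi,\kappa}D\Delta^{-1}.
\]
By \eqref{cont}, $\mathcal F$ is continuous and compact in the uniform norm, and it preserves each $X_k$. Since $D\Delta^{-1}$ is compact, $L_{\kappa,w}$ is continuous in operator norm. Hence
\[
M_\kappa:=I-\p_w\mathcal F(0,\kappa)=I+(\kappa+D)^{-1}D\Delta^{-1}.
\]
The kernel of $M_\kappa$ consists of the functions $\Delta\phi$ with $\phi$ solving \eqref{lin}. If $\kappa$ is none of the $\kappa_k$, $k\in\mathcal K_a$, then $I-L_{\kappa',w}$ is invertible for $(w,\kappa')$ near $(0,\kappa)$. So no bifurcation occurs there.

Now let $k\in\mathcal K_a$. If $k<1/3$, replace $k$ by the largest element of $\mathcal K_a$ with the same critical value. We work in $X_k$. The $y$-average of a function in $X_k$ contains only odd multiples of the wave number $k$. By Theorem~\ref{spec}(i), $M_\kappa$ is therefore singular on $X_k$ only at the values $\kappa_{jk}$ with $j$ odd and $jk<1$. At $\kappa_k$ its kernel is spanned by one function $w_0=\Delta\phi$.

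By Theorem~\ref{spec}(ii), the vector
\[
e=\p_\kappa M_\kappa w_0\big|_{\kappa=\kappa_k}=(\kappa_k+D)^{-1}w_0
\]
is not in the range of $M_{\kappa_k}$. Choose a bounded functional $\ell$ with $\ell(w_0)=1$. Then $N_\kappa=M_\kappa+\ell(\cdot)e$ is invertible for small $\tau=\kappa-\kappa_k$, and $N_\kappa w_0=(1+\tau)e+O(\tau^2)$. The rank-one perturbation of the identity $N_\kappa^{-1}M_\kappa$ has determinant
\[
1-\ell(N_\kappa^{-1}e)=\tau+O(\tau^2).
\]
So the index changes at $\kappa_k$, and Theorem~\ref{rab} provides $\mathcal C_k\subset X_k\times(0,\infty)$. Lemma~\ref{reg} gives regularity near the bifurcation point. This proves (i).

If $k\ge1/3$, there is no other bifurcation point in $X_k$, so $\mathcal C_k$ is noncompact. But $\|w\|_\infty\le2$ on $\mathcal C_k$, and $\kappa$ is bounded by Lemma~\ref{bound}. Hence $\kappa$ takes arbitrarily small values on $\mathcal C_k$. By connectedness it takes every value in $(0,\kappa_k)$. Finally, Theorem~\ref{spec}(iii) shows that $\kappa_a^*$ is attained at some $k>1/3$.
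\end{proof}

\section{Uniqueness on nearly square domains}

From now on $a$ is close to $1$, and we work on $\mathbb T^2=(\mathbb R/2\pi\mathbb Z)^2$ with the variables $(\xi,y)$, $\xi=ax$. Brackets and gradients refer to these variables. Put
\[
\lambda=\kappa/a,\qquad\delta=1-a^2,\qquad\rho=\sqrt\delta,\qquad\Delta_a=a^2\p_\xi^2+\p_y^2 .
\]
The identities for $R$ and \eqref{lag} hold with $\lambda$ and $\Delta_a$ in place of $\kappa$ and $\Delta$. The space $X_a$ becomes a fixed space $X$. Constants $C$ do not depend on $a$ or $\kappa$.

Let $\Pi$ be the orthogonal projection that removes the modes $1,e^{\pm i\xi},e^{\pm iy}$. Set
\[
K_a=(-\Delta_a-1)^{-1}\Pi,\qquad Q_a(w)=\|w\|^2+\ip w{K_aw}.
\]
The operator $K_a$ is nonnegative, and $K_a\to K_1$ in the norm of operators from $L^2$ to $H^2$.

The limiting dipole is described by
\begin{gather*}
c_\pm=\cos\tfrac{\xi\pm y}2,\qquad \Psi_0=\tfrac12(\cos\xi+\cos y)=c_+c_-,\qquad D_0=D_{\Psi_0},\\
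\phi_0=\Psi_0-\cos y=\tfrac12(\cos\xi-\cos y),\qquad\chi=\log|c_-/c_+| .
\end{gather*}
Direct computation gives $D_0\log|c_\pm|=\mp\phi_0/2$. This also holds in distributions, as one sees from the regularization $\frac12\log(c_\pm^2+\epsilon)$. The Fourier series of $\log|\cos|$ gives
\[
\chi=2\sum_{n\ge1}\frac{(-1)^{n+1}}n\sin n\xi\,\sin ny .
\]
Therefore
\begin{equation}\label{chi}
D_0\chi=\phi_0,\qquad Q_1(\chi)=\sum_{n\ge1}\frac1{n^2}\,\frac{2n^2}{2n^2-1}=\frac1{8\Lambda^2}.
\end{equation}
Each level set $\{\Psi_0=h\}$ with $0<|h|<1$ is a single periodic orbit. So the kernel of $D_0$ in $L^2$ is the closure of the functions $G(\Psi_0)$. Its elements are even in each variable and symmetric under $\xi\leftrightarrow y$. Let $P$ be the orthogonal projection onto this kernel.

\begin{Lemma}\label{limit}
Let $\Psi=A\cos\xi+B\cos(y-y_0)$ with $A>0$ and $B\ge0$. If $\ip{\Psi-\cos y}{G(\Psi)}=0$ for all smooth $G$, then $A=B=\frac12\cos y_0$.
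\end{Lemma}

\begin{proof}
The choice $G(\Psi)=\Psi$ gives $A^2+B^2=B\cos y_0$, so $B>0$. Concentrating $G(\Psi)$ at the unique maximum point $(0,y_0)$ gives $A+B=\cos y_0$. These two equations give the claim.
\end{proof}

After a translation in $\xi$, any steady state can be written as
\[
\phi=A\cos\xi+\beta_1\cos y+\beta_2\sin y-K_aw,\qquad q=\delta A\cos\xi+w,
\]
with $w=\Pi q$ and $0\le A\le C$. The identity $\|q\|^2=\ip q\phi$ becomes
\begin{equation}\label{Q}
Q_a(w)=\tfrac12\delta(1-\delta)A^2 .
\end{equation}
In particular $\|q\|\le\rho A$. If $A=0$, then $q=0$, and \eqref{lag} gives $\phi=0$.

\begin{proof}[Proof of Theorem \ref{T2}(i)]
Take a sequence of nontrivial steady states with $a\to1$ and $\lambda/\rho\to\lambda_0>0$. By Lemma~\ref{bound}, $\lambda_0$ is finite. We must show that $\lambda_0\le\Lambda$.

Test \eqref{lag} with $h=\cos y$ and $h=\sin y$. This gives $\lambda\ip\phi h=-\ip q{\phi_\xi h'}$, and hence $|\beta_1|+|\beta_2|\le CA^2$. Along a subsequence, therefore,
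\begin{gather*}
A\to A_0,\qquad q/(\rho A)\rightharpoonup g,\qquad\phi/A\to\varphi\quad\text{in }L^2,\\
\psi\to\Psi=A_0\cos\xi+B\cos(y-y_0)\quad\text{in }H^2,
\end{gather*}
with $B\ge0$. From \eqref{lag} and \eqref{Q} we get
\[
D_\Psi g=\lambda_0\varphi,\qquad Q_1(g)\le\tfrac12 .
\]

If $A_0=0$, then $\Psi=\cos y$ and $\varphi=\cos\xi$. The equation $\sin y\,g_\xi=\lambda_0\cos\xi$ has no $L^2$ solution, since $1/\sin y\notin L^2$. Hence $A_0>0$.

Since $q\to0$, \eqref{id} and Lemma~\ref{limit} give $A_0=B=\frac12\cos y_0\le\frac12$. In the variables $(\xi,y')$ with $y'=y-y_0$, we have
\[
\Psi=2A_0\Psi_0,\qquad A_0\varphi=2A_0\phi_0+\sin y_0\sin y' .
\]
Let $g_o$ be the part of $g$ that is odd in both $\xi$ and $y'$. The operator $D_0$ reverses parity in each variable, so $D_0g_o=\lambda_0\phi_0/A_0$. The kernel of $D_0$ contains no nonzero odd function. Thus $g_o=\lambda_0\chi/A_0$, and
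\[
\frac12\ge Q_1(g)\ge Q_1(g_o)=\frac{\lambda_0^2}{8\Lambda^2A_0^2}\ge\frac{\lambda_0^2}{2\Lambda^2}.\qedhere
\]
\end{proof}

\section{Existence of dipole steady states}

We relax one scalar equation of the steady problem. In its place we prescribe the value of the stream function at a saddle of $\Psi_0$. The saddles are $p=(\pi,0)$ and $p'=(0,\pi)$, and every $f\in X$ satisfies $f(p')=-f(p)$.

For $|\nu|\le1/2$ and $v\in\Pi X$ with $Q_a(v)\le\delta$, define
\begin{gather*}
b=1+\nu+(K_av)(p),\qquad A=\frac b{a^2+b^2-2\ip{K_av}{\Delta_aK_av}},\\
\psi=A(\cos\xi+b\cos y-K_av).
\end{gather*}
Then $b=1+\nu+O(\rho)$ and $A=b/(1+b^2)+O(\rho^2)$. The definitions are made so that
\begin{equation}\label{norm}
\psi(p)=A\nu,\qquad \ip{\Delta_a\psi+\cos y}\psi=0,\qquad\Delta_a\psi+\psi=A(\delta\cos\xi+v).
\end{equation}
In this section we put $\phi=\psi-\cos y$ and \emph{define} $q=R\phi=\psi-R\cos y$. Thus $\psi$ is a steady state exactly when $q=A(\delta\cos\xi+v)$.

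Let $T_\nu v=A^{-1}\Pi q$. Since $|q|\le|\psi|+1$, there is an absolute constant $C_0$ with $\|T_\nu v\|_\infty<C_0$. Consider the bounded open set
\[
\mathcal U=\{v\in\Pi X:\ Q_a(v)<\tfrac12\delta(1-\delta),\ \|v\|_\infty<C_0\}.
\]
By \eqref{cont}, the map $(v,\nu)\mapsto T_\nu v$ is continuous and compact on $\overline{\mathcal U}\times[-\frac12,\frac12]$. If $v=\theta T_\nu v\in\p\mathcal U$ with $0\le\theta\le1$, then $\theta>0$ and
\begin{equation}\label{bdry}
Q_a(v)=\tfrac12\delta(1-\delta).
\end{equation}

\begin{Lemma}\label{L1}
Let $a$ be close to $1$ and $\lambda\le\rho$. If $v=\theta T_\nu v\in\overline{\mathcal U}$ with $0<\theta\le1$, then $\|\theta q-Av\|_\infty\le C\rho$. If moreover $\theta=1$ and $v\in\p\mathcal U$, then $\psi$ is a steady state.
\end{Lemma}

\begin{proof}
Write $q=\theta^{-1}Av+\alpha\cos\xi+\beta\cos y$. By \eqref{id} and \eqref{norm},
\begin{equation}\label{en}
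\ip q\psi=\ip\phi\psi=\ip{\Delta_a\psi+\psi}\psi .
\end{equation}
This gives $\theta(\alpha+b\beta)=O(\rho^2)$. For $h=\sin\xi\sin y$ we have $\ip q{D_\psi h}=O(\lambda)$, while in $L^2$
\[
D_\psi h=A(b\sin^2y\cos\xi-\sin^2\xi\cos y)+O(\rho).
\]
This gives $\theta(b\alpha-\beta)=O(\rho)$. The first claim follows.

If $\theta=1$, then \eqref{en} says exactly that $\alpha=\delta A-b\beta$. Substituting this into $\|q\|^2=\ip q\phi$ gives
\[
2A^2Q_a(v)=\delta(1-\delta)A^2-\beta\big(1-2\delta Ab+(1+b^2)\beta\big).
\]
Since $\beta=O(\rho)$, \eqref{bdry} forces $\beta=0$ and $\alpha=\delta A$.
\end{proof}

\begin{Lemma}\label{L2}
Fix $0<\nu_0\le1/2$. If $a$ is close enough to $1$ and $\lambda\le\rho$, then $T_{\nu_0}$ and $T_{-\nu_0}$ have no fixed point in $\overline{\mathcal U}$.
\end{Lemma}

\begin{proof}
Along a sequence of counterexamples with $a\to1$, Lemma~\ref{L1} gives $q\to0$ in $L^2$. Also $\psi$ converges uniformly to a positive multiple of $\cos\xi+(1\pm\nu_0)\cos y$. This contradicts \eqref{id} and Lemma~\ref{limit}.
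\end{proof}

The next lemma is the main estimate.

\begin{Lemma}\label{L3}
Fix $\Lambda'<\Lambda$. If $a$ is close enough to $1$ and $0<\lambda\le\Lambda'\rho$, then $v=\theta T_0v$ has no solution with $v\in\p\mathcal U$ and $0\le\theta\le1$.
\end{Lemma}

\begin{proof}
Suppose there is a sequence of solutions with $a\to1$, $\theta\to\theta_0$ and $\lambda/\rho\to\lambda_0\le\Lambda'$. We suppress the index and pass to subsequences freely. We shall prove that $q/\rho\to\lambda_0\chi$ strongly in $L^2$, which is incompatible with \eqref{bdry}.

Since $\nu=0$, we have $A=\frac12+O(\rho^2)$. Hence $\zeta=\psi-\Psi_0$ satisfies
\begin{equation}\label{zeta}
\zeta=A\big((K_av)(p)\cos y-K_av\big)+O(\rho^2),
\end{equation}
where the error is a combination of $\cos\xi$ and $\cos y$. From $\|v\|\le\rho$ and $\|v\|_\infty\le C_0$ we get $\|\zeta\|_{H^2}\le C\rho$ and $\|\zeta\|_{W^{2,4}}\le C\rho^{1/2}$. Morrey's inequality gives
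\begin{equation}\label{mor}
|\nabla\zeta(z)-\nabla\zeta(z')|\le C(\rho|z-z'|)^{1/2}.
\end{equation}
The function $\zeta$ vanishes at $p$ and $p'$ and is even about both points. So $\nabla\zeta$ vanishes there too. Let $r=(c_+^2+c_-^2)^{1/2}$, which is comparable to the distance to $\{p,p'\}$.

\medskip
\emph{Step 1. No small vortex sits at a saddle.} We claim that for each fixed $\sigma>0$,
\begin{equation}\label{flat}
\sup_{r\ge\sigma\rho}\Big(\frac{|\nabla\zeta|}r+\frac{|\zeta|}{r^2}\Big)\to0 .
\end{equation}
The idea, that a strong strain tears a vortex apart, is due for elliptical patches to Moore and Saffman \cite{MoS}. We need a version for arbitrary shapes and signs.

By \eqref{mor}, the supremum over $r\ge L\rho$ is at most $CL^{-1/2}$. Also by \eqref{mor}, the functions $\rho^{-2}\zeta(p+\rho z)$ converge in $C^1_{\rm loc}(\mathbb R^2)$ to an even function $Z$ with $Z(0)=0$ and $|\nabla Z|\le C|z|^{1/2}$. By symmetry between $p$ and $p'$, it suffices to prove $Z=0$.

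Let $W$ be the weak-$*$ limit of $\theta q(p+\rho z)$. Since $|q|\le1+|\psi|$ and $\|\theta q\|\le C\rho$, we have $|W|\le1$ and $W\in L^2(\mathbb R^2)$. Lemma~\ref{L1} and \eqref{norm} give $\Delta Z=W$. The functions $\rho^{-2}\Psi_0(p+\rho z)$ tend to $\frac14(z_1^2-z_2^2)$. After a rotation by $\pi/4$, the equation $D_\psi q=\lambda(\phi-q)$ therefore yields
\[
\operatorname{div}(UW)=0,\qquad U=\tfrac12(z_1,-z_2)+\nabla^\perp Z .
\]
The field $U$ is locally log-Lipschitz and has linear growth. By \cite{DL}, its flow leaves $W$ invariant.

For large $M$, the set $\{|z_1|\ge\max(|z_2|,M)\}$ is forward invariant and its points escape to infinity. The set $\{|z_2|\ge\max(|z_1|,M)\}$ has the same property backward in time. Poincar\'e recurrence for the finite measure $W^2dz$ shows that $W$ vanishes on both sets. So the support $S$ of $W$ is compact and invariant. The difference between $\nabla^\perp Z$ and the Biot--Savart field of $W$ is harmonic, sublinear and odd. Hence it is zero.

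Suppose $W\ne0$. Let $[-l,l]^2$ be the smallest centered square containing $S$, and choose $z\in S$ with $|z_i|=l$. The orbit of $z$ stays in the square, so $U_i(z)=0$. Let $j$ be the other index. Then
\[
\frac l2=|\p_jZ(z)|\le\frac1{2\pi}\int_{-l}^l\int_0^{2l}\frac{|t-z_j|}{s^2+(t-z_j)^2}\,ds\,dt
<\frac1{2\pi}\cdot2l\cdot\frac\pi2=\frac l2 .
\]
This contradiction shows that $W=0$. Thus $Z=0$, and \eqref{flat} holds.

\medskip
\emph{Step 2. Hardy inequalities.} For $N\ge1$ we have
\begin{equation}\label{hardy}
\Big\|\frac{\nabla\zeta}r\Big\|+\Big\|\frac\zeta{r^2}\Big\|\le C\rho,\qquad
\Big\|\one_{\{|\chi|>N,\ r\le1/2\}}\frac{\nabla\zeta}r\Big\|\le Ce^{-N/4}\rho .
\end{equation}
Indeed, $\nabla\zeta$ is odd about each saddle. So it has zero mean on the surrounding dyadic annulus $\mathcal A_j$ of radius $2^{-j}$. The Sobolev--Poincar\'e inequality gives
\[
\|\nabla\zeta\|_{L^4(\mathcal A_j)}\le C2^{-j/2}\|\nabla^2\zeta\|_{L^2(\mathcal A_j)} .
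\]
Near a saddle $(c_+,c_-)$ are smooth coordinates, so $\{|\chi|>N\}\cap\mathcal A_j$ has area at most $Ce^{-N}4^{-j}$. H\"older's inequality and summation of squares over $j$ give both bounds for $\nabla\zeta/r$. The bound for $\zeta/r^2$ follows from the inequality $\int_0^1f^2s^{-3}ds\le\int_0^1f'^2s^{-1}ds$, valid when $f(0)=0$, applied on rays from the saddles.

\medskip
\emph{Step 3. An approximate corrector.} Fix $\sigma\in(0,1)$ and put $r_0=\sigma\rho$. In Steps 3 to 5 the constants $C$ do not depend on $\sigma$, or on the parameters $N,\gamma$ below, once we are far enough along the sequence.

Let $m$ be a fixed smooth function of $\chi$ with $|m|\le1$ and $m=\pm1$ for $\pm\chi\ge1$. Let $\eta_0(r)$ vanish for $r\le r_0$ and equal $1$ for $r\ge2r_0$, with $|\eta_0'|\le C/r_0$. Define
\begin{gather*}
\ell=\log\max(|\psi|,r_0^2/8),\\
Y=(1+m)\log|c_-|-(1-m)\log|c_+|-m\ell,\qquad\hat\chi=\eta_0Y .
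\end{gather*}
Each logarithm $\log|c_\pm|$ appears only where $|c_\pm|\ge r/C$, so $\hat\chi$ is Lipschitz. Note that $Y=\chi+m(\log|\Psi_0|-\ell)$.

On $\{|\Psi_0|\ge\rho^{1/2}\}$ the difference $\log|\Psi_0|-\ell$ is $O(\rho^{1/2})$. The complement has area $O(\rho^{1/2}|\log\rho|)$, and $|\ell|\le C|\log r_0|$. Hence $\hat\chi\to\chi$ in $L^2$.

Where $|\chi|\le1$ we have $|\Psi_0|\ge r^2/4$. By \eqref{flat}, $\ell=\log|\psi|$ at such points if $r\ge r_0$. Since $D_\psi\ell=0$ and $D_0\log|c_\pm|=\mp\phi_0/2$, we obtain for $r\ge r_0$
\begin{equation}\label{err}
\begin{split}
D_\psi Y-\phi_0={}&(1+m)\{\zeta,\log|c_-|\}-(1-m)\{\zeta,\log|c_+|\}\\
&-\log(1+\zeta/\Psi_0)\,D_\psi m .
\end{split}
\end{equation}
The last term is supported in $\{|\chi|\le1\}$. Also $|\nabla m|\le C/r$, and $|\nabla\psi|\le Cr$ for $r\ge r_0$. On $\{r_0\le r\le2r_0\}$ we have $Y=2m\log r-m\ell+O(1)=O(1)$. Consequently $E=\phi_0-D_\psi\hat\chi$ satisfies
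\begin{equation}\label{E}
|E|\le C\quad(r\le2r_0),\qquad
|E|\le C\Big(\frac{|\nabla\zeta|}r+\one_{\{|\chi|\le1\}}\frac{|\zeta|}{r^2}\Big)\quad(r>2r_0).
\end{equation}
Since $\phi=\phi_0+\zeta$, we have the decomposition
\begin{equation}\label{dec}
q=\lambda(\hat\chi-R\hat\chi)+R\zeta+RE .
\end{equation}

\medskip
\emph{Step 4. Escape from the saddles.} For small $\gamma>0$ and $N\ge1$, let
\[
\mathcal W=\{r_0\le r\le\gamma,\ |\chi|\le N\}.
\]
We prove the following bound for the operator norm on $L^2$ by a Morawetz-type multiplier argument:
\begin{equation}\label{esc}
\limsup\|R\one_{\mathcal W}\|^2\le\frac{C\cosh^2N}{|\log\gamma|}.
\end{equation}
Choose $0\le\eta(r)\le1$ equal to $1$ on $[r_0,\gamma]$, supported in $[\gamma r_0,\sqrt\gamma]$, and with $|r\eta'|\le C/|\log\gamma|$. Put $\mu=\eta\,\phi_0\tanh\chi$. We have $\tanh\chi=(c_-^2-c_+^2)/r^2$, $\phi_0^2=1+O(r^2)$ and $D_0\phi_0=O(r)$. Using \eqref{chi}, and \eqref{flat} with $\gamma\sigma$ in place of $\sigma$, we find
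\[
D_\psi\mu\ge\frac\eta{\cosh^2\chi}-\frac C{|\log\gamma|}-o(1).
\]
Let $h=R^*f$. Then $D_\psi(h^2)=2\lambda h(h-f)$, so $|\ip{h^2}{D_\psi\mu}|\le4\lambda\|f\|^2$. As $\|h\|\le\|f\|$ and $\lambda\to0$, this bounds $\one_{\mathcal W}R^*$. Taking adjoints gives \eqref{esc}.

\medskip
\emph{Step 5. Compactness.} First, $Rf\to Pf$ in $L^2$ for each fixed $f$. Indeed, a weak limit of $Rf$ lies in the kernel of $D_0$. It equals $Pf$ by the second identity in \eqref{id}, and the first identity gives convergence of the norms. Hence $R$ maps precompact sequences to precompact sequences.

The sequence $\zeta/\rho$ is precompact in $H^1\cap C^0$. So the first two terms of \eqref{dec}, divided by $\rho$, are precompact in $L^2$. By \eqref{err}, so is $\rho^{-1}R(\one_{\{r>\gamma\}}E)$.

Split $\{r\le\gamma\}$ into the core $\{r\le2r_0\}$, the part outside the core where $|\chi|>N$, and the remaining part, which lies in $\mathcal W$. Then \eqref{hardy}, \eqref{E} and \eqref{esc} give
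\[
\limsup\rho^{-1}\|R(\one_{\{r\le\gamma\}}E)\|\le C\Big(\sigma+e^{-N/4}+\frac{\cosh N}{|\log\gamma|^{1/2}}\Big).
\]
The right side is as small as we please if we choose $\sigma$ and $N$ first and then $\gamma$. Therefore $q/\rho$ is precompact in $L^2$.

\medskip
\emph{Step 6. The limit.} Let $q/\rho\to g$ in $L^2$. From $D_\psi q=\lambda(\phi-q)$ we get $D_0g=\lambda_0\phi_0$. Thus $g=\lambda_0\chi+F$ with $F=PF$.

In particular $g$ is symmetric under $\xi\leftrightarrow y$, so $(K_1g)(p)=(K_1g)(p')$. Since $K_1g\in X$, these two values are also opposite, and so they vanish. Now $Av=\theta\Pi q$ and \eqref{zeta} give $\zeta/\rho\to-\theta_0K_1g$ uniformly.

By \eqref{id}, $\ip{q-\zeta}{G(\psi)}=\ip{\phi_0}{G(\psi)}$. The function $\phi_0$ is antisymmetric under $\xi\leftrightarrow y$, while $\Psi_0$ and $K_1g$ are symmetric. Taylor expansion of $G(\Psi_0+\zeta)$ therefore shows that the right side is $o(\rho)$. Hence
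\[
P(g+\theta_0K_1g)=0 .
\]
Pair this with $F$. The functions $\chi$ and $K_1\chi$ are odd in $\xi$, and $F$ is even in $\xi$. So $\|F\|^2+\theta_0\ip{K_1F}F=0$, which gives $F=0$.

We conclude that $v/\rho\to2\theta_0\lambda_0\chi$ in $L^2$. By \eqref{bdry} and \eqref{chi},
\[
\frac12=4\theta_0^2\lambda_0^2\,Q_1(\chi)=\frac{\theta_0^2\lambda_0^2}{2\Lambda^2}<\frac12 .
\]
This contradiction proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(ii)]
We may assume that $\varepsilon$ is small. Take $\Lambda'=\Lambda-\varepsilon/2$, so that $\lambda\le\Lambda'\rho$ for $a$ close to $1$. Fix $\nu_0>0$ much smaller than $\varepsilon$. Lemmas~\ref{L3} and \ref{L2} give the Leray--Schauder degrees
\[
\deg(I-T_0,\mathcal U,0)=1,\qquad\deg(I-T_{\pm\nu_0},\mathcal U,0)=0 .
\]
By homotopy invariance, $T_\nu$ has a fixed point on $\p\mathcal U$ for some $\nu\in(0,\nu_0)$, and also for some $\nu\in(-\nu_0,0)$. By Lemma~\ref{L1}, both fixed points give steady states. They satisfy
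\[
\|\psi-\Psi_0\|_{C^1}\le C(\nu_0+\rho^{1/2})<\varepsilon .
\]
Their values at $p$ have opposite signs, so they are distinct. In both, the coefficient of $e^{i\xi}$ is positive and the coefficient of $e^{iy}$ is positive. Hence neither is a translate of the other.

It remains to separate them from $\mathcal C_a$. By \eqref{Q} and \eqref{id}, any limit as $a\to1$ of steady states in $X$ has the form $\Psi=A\cos\xi+B\cos y$, and satisfies $\ip{\Psi-\cos y}{G(\Psi)}=0$ for all smooth $G$. If $A=0$, the choice $G(\Psi)=\Psi$ gives $B\in\{0,1\}$. If $A\ne0$, Lemma~\ref{limit} gives $|A|=B=\frac12$.

Thus for $a$ close to $1$, and for all $\kappa$, the steady states in $X$ lie in small disjoint neighborhoods of the four functions
\[
0,\qquad\cos y,\qquad\tfrac12(\pm\cos\xi+\cos y).
\]
The connected set $\mathcal C_a$ stays in the neighborhood of $\cos y$. It therefore contains neither of the two dipoles.
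\end{proof}

\begin{thebibliography}{99}
\bibitem{BCT} V. Barcilon, P. Constantin, E. S. Titi, Existence of solutions to the Stommel--Charney model of the Gulf Stream, SIAM J. Math. Anal. 19 (1988), 1355--1364.
\bibitem{BS} F. Bouchet, E. Simonnet, Random changes of flow topology in two-dimensional and geophysical turbulence, Phys. Rev. Lett. 102 (2009), 094504.
\bibitem{CD} J. G. Charney, J. G. DeVore, Multiple flow equilibria in the atmosphere and blocking, J. Atmos. Sci. 36 (1979), 1205--1216.
\bibitem{C} Z.-M. Chen, Steady-state bifurcation analysis of a strong nonlinear atmospheric vorticity equation, J. Math. Anal. Appl. 431 (2015), 1--21; arXiv:1408.0708.
\bibitem{C2} Z.-M. Chen, Bifurcating steady-state solutions of the dissipative quasi-geostrophic equation in Lagrangian formulation, Nonlinearity 29 (2016), 3132--3147.
\bibitem{DL} R. J. DiPerna, P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, Invent. Math. 98 (1989), 511--547.
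\bibitem{I} V. I. Iudovich, Example of the generation of a secondary stationary or periodic flow when there is loss of stability of the laminar flow of a viscous incompressible fluid, J. Appl. Math. Mech. 29 (1965), 527--544.
\bibitem{K} H. Kielh\"ofer, Bifurcation Theory, 2nd ed., Springer, 2012, Section II.3.
\bibitem{M} M. Matsuda, Bifurcation of the Kolmogorov flow with an external friction, Tsukuba J. Math. 29 (2005), 1--17.
\bibitem{MS} L. D. Meshalkin, Ya. G. Sinai, Investigation of the stability of a stationary solution of a system of equations for the plane movement of an incompressible viscous liquid, J. Appl. Math. Mech. 25 (1961), 1700--1705.
\bibitem{MoS} D. W. Moore, P. G. Saffman, Structure of a line vortex in an imposed strain, in: Aircraft Wake Turbulence and Its Detection, Plenum, 1971, 339--354.
\bibitem{OS} H. Okamoto, M. Sh\=oji, Bifurcation diagrams in Kolmogorov's problem of viscous incompressible fluid on 2-D flat tori, Japan J. Indust. Appl. Math. 10 (1993), 191--218.
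\bibitem{R} P. H. Rabinowitz, Some global results for nonlinear eigenvalue problems, J. Funct. Anal. 7 (1971), 487--513.
\bibitem{TY} Y.-K. Tsang, W. R. Young, Energy-enstrophy stability of $\beta$-plane Kolmogorov flow with drag, Phys. Fluids 20 (2008), 084102.
\bibitem{W} G. Wolansky, Existence, uniqueness, and stability of stationary barotropic flow with forcing and dissipation, Comm. Pure Appl. Math. 41 (1988), 19--46.
\end{thebibliography}

\end{document}
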